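\documentclass[11pt, reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath, amssymb, amsthm, enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fN}{\mathfrak N}

\title[Poisson clicks of the tournament ratchet]{A short proof of the Poisson limit\\
for the clicktimes of the tournament ratchet}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 92D15; secondary 60J27, 60F17}
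\keywords{Muller's ratchet, tournament selection, Moran model, Green function, Lyapunov function}

\begin{document}

\begin{abstract}
In Muller's ratchet with tournament selection, $N$ asexually reproducing individuals
accumulate deleterious mutations, and every selective encounter is won by the individual
that carries fewer of them. Igelbrink, Smadi and Wakolbinger showed that, in a regime of
slow clicking, the times at which the fittest class is lost form asymptotically a Poisson
process with an explicit rate. We give a short, self-contained proof of their theorem,
with the same hypotheses and the same sharp rate. It has two ingredients: a negative
binomial approximation of the Green function of the fittest class, and an exponential test
function which shows that the succeeding class is large at a clicktime.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent
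A finite population without recombination or back mutation loses its least loaded class
again and again, and never regains it. This is {\em Muller's ratchet} \cite{M64,H78}, and
each such loss is called a {\em click}. The basic problem is to determine how often the
clicks occur and how they are spread over time.

\subsubsection*{\bf The tournament ratchet and earlier work}
In the classical model, the advantage of one individual over another is proportional to
the difference of their mutational loads. For this model, see \cite{EPW09,HPW26} for
approximations of the click rate and \cite{H26} for its existence in the diffusion limit.
Gonz\'alez Casanova, Smadi and Wakolbinger \cite{GSW23} introduced the {\em tournament
ratchet}, in which only the sign of that difference counts. For a constant
mutation-selection ratio they obtained by duality a Poisson limit for the clicktimes, and
found the timescale up to logarithmic equivalence. Igelbrink, Gonz\'alez Casanova, Smadi
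and Wakolbinger \cite{IGSW} then computed the sharp asymptotics $e_N$ of the mean lifetime
of a large fittest class, allowing the ratio to tend to~$1$. Building on this, Igelbrink,
Smadi and Wakolbinger \cite[Theorem~2.3]{ISW} proved that the clicktimes, measured in
units of $e_N$, converge to a standard Poisson process.

To our knowledge theirs is the only proof of this result. It first shows that the lifetime
of the fittest class is asymptotically exponential, by way of hitting time estimates, an
Ornstein--Uhlenbeck limit, and a coupling of the quasi-equilibrium with a reflected chain.
It then shows that the next class is large at a click, by studying the last excursion of
the dying class through time reversal and comparisons with random walks and branching
processes.

\subsubsection*{\bf Outline of the new proof}
We keep these two goals, and the induction over the clicks that combines them, but reach
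both goals directly from the Green function $G(j,n)$ of the fittest class. Let $\fc$ be
the critical class size defined in \eqref{acu} below.

For $j\gg\fc$, the measure $G(j,\cdot)/e_N$ turns out to be close in $\ell^1$ to a
reflected negative binomial distribution that does not depend on $j$. The constant $e_N$
comes from Stirling's formula, applied to a single weight of this distribution. The
exponential law then follows from a linear equation for the Laplace transform.

For the sizes $x$ and $y$ of the two fittest classes, we apply Dynkin's formula to
$e^{-(\alpha x+y)/\fc}$ over the whole period between two clicks. The flow of mutants from
the first class into the second allows an exponent $\alpha>2$, whereas
$G(j,x)\le4e^{2x/\fc}$. The error term is therefore bounded by a geometric series,
although the period is exponentially long.

No diffusion approximation, coupling or conditioned process is needed, and no result of
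\cite{GSW23,IGSW,ISW} is used. In particular, the asymptotics of the mean lifetime is
derived along the way.

\section{Model and main results}

\subsection{The ratchet and the Poisson limit of its clicktimes}
We adopt the notation of \cite{ISW} and usually drop the index $N$. All limits refer to
$N\to\infty$. For positive sequences, $x_N\ll y_N$ stands for $x_N/y_N\to0$, and
$x_N\sim y_N$ for $x_N/y_N\to1$.

\begin{definition}\label{model}
Let $N\in\N$, $m=m_N>0$ and $s=s_N>0$. The {\em tournament ratchet} is the Markov jump
process $(\fN_\kappa(t))_{\kappa\in\N_0}$, $t\ge0$, on the sequences of nonnegative
integers with sum $N$, in which one individual moves from class $\kappa'$ to class
$\kappa\ne\kappa'$ at rate
\[
\Big(\frac12+s\mathbf 1_{\{\kappa<\kappa'\}}\Big)\frac{\fN_\kappa\fN_{\kappa'}}N
+m\,\fN_{\kappa'}\mathbf 1_{\{\kappa=\kappa'+1\}}.
\]
The {\em fittest type} at time $t$ is $K_N^\star(t):=\min\{\kappa:\fN_\kappa(t)>0\}$, and
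the {\em clicktimes} are $\mathcal T_N^{(i)}:=\inf\{t:K_N^\star(t)=i\}$, $i\in\N$.
\end{definition}

Put
\begin{equation}\label{acu}
\rho:=\frac ms,\qquad \fa:=N(1-\rho),\qquad \fc:=\frac1{s-m},\qquad
\fu:=Nm(1-\rho)^2=\rho\,\frac\fa\fc .
\end{equation}
The standing assumptions are
\begin{equation}\label{regime}
\tfrac1N\ll m<s\ll1,\qquad \rho\to\rho^\ast\in(0,1],\qquad \fu\to\infty .
\end{equation}
They imply $1\ll\fc\ll\fa<N$. The timescale of the clicks is
\begin{equation}\label{eN}
e_N:=\fc\,\sqrt{\frac\pi\fu}\;e^{2\fu\,\eta(m,\rho)},
\end{equation}
where
\begin{equation}\label{eta}
\eta(m,\rho):=-\frac1{2m}\bigg[\frac1{1-\rho}\log\frac{1+2m}{1+2m/\rho}
+\sum_{\ell=1}^\infty\Big(1-\frac1{(1+2m)^\ell}\Big)
\frac{(1-\rho)^{\ell-1}}{\ell(\ell+1)}\bigg].
\end{equation}

\begin{theorem}[{\cite[Theorem 2.3]{ISW}}]\label{main}
Assume \eqref{regime} and $\fN_0(0)\gg\fc$. Then $(K_N^\star(e_Nt))_{t\ge0}$ converges in
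distribution, in the Skorokhod $J_1$ topology, to a Poisson counting process of rate~$1$,
and $(\mathcal T_N^{(i)}/e_N)_{i\in\N}$ converges in distribution to the sequence of points
of a rate~$1$ Poisson process on $\R_+$.
\end{theorem}

\begin{remark}\label{pair}
As noted in \cite{GSW23}, the pair $(Y_0,Y_1):=(\fN_0,\fN_1)$ is itself a Markov chain.
Indeed, with $z:=N-x-y$, Definition~\ref{model} gives the following jumps from $(x,y)$:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c||c|c}
\text{increment}&\text{rate}&\text{increment}&\text{rate}\\ \hline
(1,-1)&(\frac12+s)\,xy/N&(-1,1)&xy/(2N)+mx\\
(1,0)&(\frac12+s)\,xz/N&(-1,0)&xz/(2N)\\
(0,1)&(\frac12+s)\,yz/N&(0,-1)&yz/(2N)+my
\end{array}
\]
\end{remark}

\subsection{The Green function of the fittest class}
By Remark~\ref{pair}, $Y_0$ is a birth-and-death process on $\{0,\dots,N\}$ with birth
rates $\lambda_n=nb_n$ and death rates $\mu_n=nd_n$, where
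\begin{equation}\label{bd}
b_n:=\Big(\frac12+s\Big)\Big(1-\frac nN\Big),\qquad
d_n:=\frac12\Big(1-\frac nN\Big)+m .
\end{equation}
These per capita rates satisfy
\begin{equation}\label{drift}
b_n-d_n=\frac1\fc\Big(1-\frac n\fa\Big),\qquad 1-\frac nN\le b_n+d_n\le1+2s .
\end{equation}
Write $T_k$ for the first time at which $Y_0$ equals $k$, and $\E_j$ for the expectation
given $Y_0(0)=j$. The state space is finite and $0$ is accessible from every state, so
$\E_j[T_0]<\infty$. The {\em Green function} is
\[
G(j,n):=\E_j\bigg[\int_0^{T_0}\mathbf 1_{\{Y_0(t)=n\}}\,dt\bigg],\qquad 0\le j,n\le N .
\]
Note that $G(j,0)=0$. With $\theta:=2mN$, let $B$ have the negative binomial distribution
\begin{equation}\label{NB}
\P(B=k)=\frac{\Gamma(k+\theta)}{k!\,\Gamma(\theta)}\,
\frac{(2s)^\theta}{(1+2s)^{k+\theta}},\qquad k\in\N_0,
\end{equation}
and let $w=(w_n)_{n\le N}$ be the distribution of $N-B$.

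\begin{theorem}\label{green}
Assume \eqref{regime}, and let $j_N\in\{1,\dots,N\}$ satisfy $j_N\gg\fc$. Then
\begin{enumerate}[label=\alph*)]
\item\label{ga}
$\displaystyle\sum_{n=1}^N\Big|\frac{G(j_N,n)}{e_N}-w_n\Big|\to0$.
\item\label{gb}
$\E_{j_N}\big[e^{-\xi T_0/e_N}\big]\to1/(1+\xi)$ for every $\xi\ge0$.
\item\label{gc}
For $N$ large enough, $G(j,n)\le4e^{2n/\fc}$ for all $0\le j,n\le N$.
\end{enumerate}
\end{theorem}

Since parts \ref{ga} and \ref{gb} hold for every sequence $j_N\gg\fc$, they hold uniformly
over the starting states in $\{j_N,\dots,N\}$: one may pick a worst state for each $N$.

\begin{remark}
The following results and ideas come from earlier work.

a) Part \ref{gb} is \cite[Theorem 2.4 d)]{ISW}. Part \ref{ga} refines the relation
$\E_{j_N}[T_0]\sim e_N$ of \cite[Theorem 3.4 b)]{IGSW}, whose proof also starts from the
classical formula for the Green function of a birth-and-death process. The estimate
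\eqref{R} below corresponds to a part of \cite[Lemma~4.6]{IGSW}. The other parts of
\cite[Theorem~2.4]{ISW} describe the metastable behaviour of $Y_0$ in more detail; we
neither need nor reprove them.

b) The distribution $w$ is an analogue of the Poisson-type approximation to the
quasi-equilibrium of the logistic epidemic, see \cite{KL89}. The extinction time of that
process is analysed in all parameter regimes in \cite{F21}.

c) Identity \eqref{kac} below is an instance of Kac's method, reviewed in \cite{FP99}.
Deducing an exponential law from a loss of memory of the starting point is a standard
theme of metastability, see \cite[Chapter~8]{BdH}.
\end{remark}

\section{Proof of Theorem~\ref{green}}

From now on $N$ is assumed to be sufficiently large. We will use Dynkin's formula in its
most elementary form: for a finite Markov chain $X$ with generator $L$ started in $x$, a
function $f$, and a stopping time $\tau$ of finite mean,
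\begin{equation}\label{dynkin}
\E[f(X(\tau))]=f(x)+\E\bigg[\int_0^\tau Lf(X(t))\,dt\bigg].
\end{equation}
Taking $X=Y_0$, $\tau=T_0$ and $f=\mathbf 1_{\{n,\dots,N\}}$ gives
\begin{equation}\label{flux}
\mu_nG(j,n)-\lambda_{n-1}G(j,n-1)=\mathbf 1_{\{n\le j\}},\qquad 1\le n\le N .
\end{equation}

\subsection{Properties of the negative binomial weights}
Put $\varepsilon:=(\fc/\fa)^{1/5}$, which tends to $0$, and let
\[
I:=\{n\in\{1,\dots,N\}:|n-\fa|\le\varepsilon\fa\}.
\]

\begin{lemma}\label{weights}
The weights $w_n$ have the following properties.
\begin{enumerate}[label=(\Alph*)]
\item\label{wA} $d_nw_n=b_{n-1}w_{n-1}$ for $1\le n\le N$.
\item\label{wB} $1-w(I)=o(\fc/\fa)$.
\item\label{wC} $e_N\sim\fc/(\fa w_0)$ and $e_N\gg\fa$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{wA} By \eqref{NB} and \eqref{bd},
\[
\frac{w_n}{w_{n-1}}=\frac{(1+2s)(N-n+1)}{N-n+\theta}=\frac{b_{n-1}}{d_n}.
\]

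\ref{wB} The distribution \eqref{NB} has mean $\theta/(2s)=N-\fa$, variance
$v=\theta(1+2s)/(2s)^2=\rho(\frac12+s)\fa\fc$, and fourth central moment
$v+(3+6/\theta)v^2=O(\fa^2\fc^2)$. By Markov's inequality,
\[
1-w(I)=O\big(\fa^2\fc^2/(\varepsilon\fa)^4\big)=O\big((\fc/\fa)^{6/5}\big).
\]

\ref{wC} Let $\Lambda:=\log\frac{1+2s}{1+2m}$. Since $\theta\to\infty$, Stirling's formula
yields
\[
w_0\sim\sqrt{\frac{\theta}{2\pi N(N+\theta)}}\,
\frac{(N+\theta)^{N+\theta}}{N^N\theta^\theta}\,
\frac{(2s)^\theta}{(1+2s)^{N+\theta}}
\sim\sqrt{\frac m{\pi N}}\;e^{-N[(1+2m)\Lambda+2m\log\rho]} .
\]
To identify the exponent, we use
$\psi(x):=\sum_{\ell\ge1}\frac{x^{\ell+1}}{\ell(\ell+1)}=x+(1-x)\log(1-x)$ and
$\rho+2m=\rho(1+2s)$. Definition \eqref{eta} turns into
\begin{align*}
\frac{2\fu\,\eta(m,\rho)}N
&=(1-\rho)\Lambda-\psi(1-\rho)+(1+2m)\,\psi\Big(\frac{1-\rho}{1+2m}\Big)\\
&=(1-\rho)\Lambda-\rho\log\rho+(\rho+2m)(\Lambda+\log\rho)
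=(1+2m)\Lambda+2m\log\rho .
\end{align*}
As $\fa\sqrt{m/N}=\sqrt\fu$, this proves $\fc/(\fa w_0)\sim e_N$.

Finally, $w_n/w_{n-1}\ge b_n/d_n\ge1$ for $1\le n\le\fa$, by \ref{wA} and \eqref{drift}.
Hence $\fa w_0/2\le w([0,\fa/2])=o(\fc/\fa)$ by \ref{wB}, and so $e_N\gg\fa$.
\end{proof}

\subsection{The occupation measure: Proof of Theorem~\ref{green}.\ref{ga}}
Write $G(j,n)=w_ng_n/n$ for $n\ge1$, and put $g_0:=0$. By Lemma~\ref{weights}\ref{wA},
equation \eqref{flux} reads $b_{n-1}w_{n-1}(g_n-g_{n-1})=\mathbf 1_{\{n\le j\}}$. Summing
the increments, we obtain
\begin{equation}\label{G}
G(j,n)=\frac{w_n}{b_0w_0}\,\frac{R_{j\wedge n}}n,\qquad\text{where}\quad
R_n:=\sum_{k=0}^{n-1}r_k,\quad
r_k:=\frac{b_0w_0}{b_kw_k}=\prod_{i=1}^k\frac{d_i}{b_i}.
\end{equation}
Let $A:=\lceil\fa\rceil$. We proceed in three steps.

\smallskip
1) We claim that
\begin{equation}\label{R}
R_{k_N}\sim\fc/2\qquad\text{whenever }\fc\ll k_N\le A .
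\end{equation}
By \eqref{drift}, $d_i/b_i=1-(1-i/\fa)/(\fc b_i)$. For fixed $x>0$ this equals
$1-(2+o(1))/\fc$ uniformly in $i\le x\fc$, so $r_{\lfloor x\fc\rfloor}\to e^{-2x}$. Since
$b_i\le1$, we also have
\begin{equation}\label{r}
r_k\le\exp\Big(-\frac k\fc\Big(1-\frac{k+1}{2\fa}\Big)\Big)\le e^{-k/(3\fc)},
\qquad 0\le k\le\fa .
\end{equation}
Dominated convergence now gives
$R_{k_N}/\fc=\int_0^{k_N/\fc}r_{\lfloor x\fc\rfloor}\,dx\to\frac12$.

\smallskip
2) Suppose that $j_N\le A$. By \eqref{G} and Lemma~\ref{weights}\ref{wC},
\[
\frac{G(j_N,n)}{e_N}=w_nq_n\qquad\text{with}\qquad
q_n=(1+o(1))\,\frac{2\fa}\fc\,\frac{R_{j_N\wedge n}}n,
\]
where the $o(1)$ does not depend on $n$. By \eqref{R}, $q_n\to1$ uniformly in $n\in I$. By
\eqref{r}, $R_{j_N\wedge n}\le n$, and so $|q_n-1|\le3\fa/\fc$ for all $n$. Therefore
\[
\sum_{n=1}^Nw_n|q_n-1|\le\max_{n\in I}|q_n-1|+\frac{3\fa}\fc\,(1-w(I)),
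\]
which tends to $0$ by Lemma~\ref{weights}\ref{wB}.

\smallskip
3) For $j>A$, the strong Markov property at $T_A$ shows that
$\sum_n|G(j,n)-G(A,n)|=\E_j[T_A]$. In view of step 2), applied to $j_N\wedge A$, and of
$e_N\gg\fa$, it remains to prove
\begin{equation}\label{descent}
\E_j[T_A]\le\fa/\rho,\qquad A<j\le N .
\end{equation}
Let $L$ be the generator of $Y_0$ and $f(n):=1/(n\vee1)$. For $A<n\le N$ put
$x:=n/\fa>1$. From \eqref{drift} and $\fa/\fc\ge2$ we get
$n(d_n-b_n)=\frac\fa\fc\,x(x-1)\ge x^2-1$ and $b_n+d_n\ge1-(1-\rho)x$. Thus
\[
Lf(n)=\frac{d_n}{n-1}-\frac{b_n}{n+1}=\frac{n(d_n-b_n)+b_n+d_n}{n^2-1}
\ge\frac{\rho x^2}{n^2}=\frac\rho{\fa^2}.
\]
Now \eqref{dynkin} gives $\rho\,\fa^{-2}\,\E_j[T_A]\le f(A)\le1/\fa$, which is
\eqref{descent}. \qed

\subsection{The exponential law: Proof of Theorem~\ref{green}.\ref{gb}}
Fix $\xi\ge0$, and put $\varphi(j):=\E_j[e^{-\xi T_0/e_N}]$ and
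$\bar\varphi:=\sum_{n=1}^Nw_n\varphi(n)$. We take expectations in
\[
1-e^{-\xi T_0/e_N}=\frac\xi{e_N}\int_0^{T_0}e^{-\xi(T_0-t)/e_N}\,dt
\]
and use the Markov property at time $t$. This gives
\begin{equation}\label{kac}
1-\varphi(j)=\frac\xi{e_N}\sum_{n=1}^NG(j,n)\,\varphi(n).
\end{equation}
Since $0\le\varphi\le1$, part \ref{ga} implies that $1-\varphi(j)=\xi\bar\varphi+o(1)$,
both for $j=j_N$ and uniformly in $j\in I$. Averaging over $j\in I$ with the weights
$w_j$, and recalling that $w(I)\to1$, we find $1-\bar\varphi=\xi\bar\varphi+o(1)$. Hence
$\bar\varphi\to1/(1+\xi)$, and consequently $\varphi(j_N)\to1/(1+\xi)$. \qed

\subsection{A pointwise bound: Proof of Theorem~\ref{green}.\ref{gc}}
Let $\gamma:=\frac{1+2s}{1+2m}$, so that $\gamma\le1+2/\fc\le e^{2/\fc}$. For
$1\le n\le N$ and $x:=n/N$, we have by \eqref{bd} and because $mN\to\infty$,
\[
\gamma\mu_n-\lambda_{n-1}=b_0\Big(1-2x+\frac{2mN}{1+2m}\,x^2+\frac1N\Big)
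\ge\frac12\,(1-2x+2x^2)\ge\frac14 .
\]
It follows by induction on $n$ that $G(j,n)\le4\gamma^n$. Indeed, $G(j,0)=0$, and
\eqref{flux} together with the induction hypothesis gives
\[
\mu_nG(j,n)\le1+4\gamma^{n-1}\lambda_{n-1}
\le4\gamma^{n-1}\big(\tfrac14+\lambda_{n-1}\big)\le4\gamma^n\mu_n .
\]
This completes the proof of Theorem~\ref{green}. \qed

\section{Proof of Theorem~\ref{main}}

\subsection{The size of the succeeding class at a click}
The next proposition is a quantitative version of \cite[Proposition~4.1]{ISW}. It holds for
all initial states, which makes it easy to iterate.

\begin{proposition}\label{handover}
Assume \eqref{regime}. There is a constant $C$, depending only on $\rho^\ast$, such that
for $N$ large enough and every initial state $(j,k)$ of $(Y_0,Y_1)$,
\[
\E_{(j,k)}\big[e^{-Y_1(T_0)/\fc}\big]\le e^{-j/\fc}+C\,\frac\fc\fa .
\]
\end{proposition}

\begin{proof}
Let $L$ now denote the generator of $(Y_0,Y_1)$, given by the table in Remark~\ref{pair}.
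Put $\delta:=\rho^\ast/4$, $\alpha:=2+2\delta$ and
\[
V(x,y):=\alpha x+y=(\alpha-1)x+(x+y),\qquad F:=e^{-V/\fc}.
\]

We first bound the drift of $V$. According to the table, $x+y$ increases by one at rate
$\lambda_{x+y}$ and decreases by one at rate $\mu_{x+y}-mx$. Using \eqref{drift},
$x\le x+y\le V$ and $m\fc=\rho/(1-\rho)\ge\rho$, we get
\begin{equation}\label{LV}
\fc\,LV=(\alpha-1)\,x\Big(1-\frac x\fa\Big)+(x+y)\Big(1-\frac{x+y}\fa\Big)+m\fc x
\ \ge\ V-\frac{V^2}\fa+\rho x .
\end{equation}

Next we bound $LF$. The jumps in the first two rows of the table have total rate at most
$(1+2s)x$ and change $V$ by at most $\alpha$ in absolute value. Those in the last row have
total rate at most $(1+2s)y$ and change $V$ by $\pm1$. Let
$\beta:=(1+2s)e^{\alpha/\fc}$, which tends to~$1$. The inequality
$e^{-h}-1\le-h+\frac12h^2e^{|h|}$ and \eqref{LV} yield
\[
\fc^2\,\frac{LF}F\le-\fc\,LV+\frac\beta2\,(\alpha^2x+y)
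\le\frac{V^2}\fa+\Big(\frac{\beta\alpha^2}2-\alpha-\rho\Big)x+\Big(\frac\beta2-1\Big)y .
\]
The coefficients of $x$ and $y$ converge to $(\alpha-4)\delta<0$ and $-\frac12$, so both
are negative for large $N$. Let $C_0:=\sup_{t\ge0}t^2e^{-\delta t/\alpha}$. Since
$\alpha-\delta=2+\delta$ and $V\ge\alpha x$, we conclude that on the whole state space
\begin{equation}\label{LF}
LF(x,y)\le\frac1\fa\Big(\frac V\fc\Big)^2e^{-V/\fc}
\le\frac{C_0}\fa\,e^{-(2+\delta)V/(\alpha\fc)}
\le\frac{C_0}\fa\,e^{-(2+\delta)x/\fc}.
\end{equation}

The last expression depends on $x$ alone, and $F(0,y)=e^{-y/\fc}$. Hence \eqref{dynkin}
and Theorem~\ref{green}.\ref{gc} give
\begin{align*}
\E_{(j,k)}\big[e^{-Y_1(T_0)/\fc}\big]
&\le F(j,k)+\frac{C_0}\fa\sum_{n=1}^NG(j,n)\,e^{-(2+\delta)n/\fc}\\
&\le e^{-j/\fc}+\frac{4C_0}\fa\sum_{n\ge1}e^{-\delta n/\fc}
\ \le\ e^{-j/\fc}+\frac{4C_0}\delta\,\frac\fc\fa .\qedhere
\end{align*}
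\end{proof}

\subsection{Iterating over the clicks}
A priori $K_N^\star$ could skip a value, so we work with
\[
\tau_i:=\inf\{t\ge0:K_N^\star(t)\ge i\},\qquad J_i:=\fN_i(\tau_i),\qquad i\in\N_0 .
\]
Let $\mathscr F_i$ be the $\sigma$-field of the events up to time $\tau_i$. From that time
on the classes $0,\dots,i-1$ are empty, and the rates in Definition~\ref{model} are
invariant under a shift of the types. By the strong Markov property, given $\mathscr F_i$
the process $(\fN_i,\fN_{i+1})(\tau_i+\cdot)$ is thus a copy of $(Y_0,Y_1)$ with
$Y_0(0)=J_i$. For this copy,
\[
T_0=\tau_{i+1}-\tau_i\qquad\text{and}\qquad Y_1(T_0)=J_{i+1},
\]
also if $J_i=0$. In particular, all $\tau_i$ are a.s.\ finite. Applying
Proposition~\ref{handover} $i$ times, we obtain for each fixed $i$
\[
\E\big[e^{-J_i/\fc}\big]\le e^{-\fN_0(0)/\fc}+i\,C\,\frac\fc\fa\to0 .
\]
So $J_i/\fc\to\infty$ in probability, and there is a sequence $j_N\gg\fc$ with
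$\P(J_i\ge j_N)\to1$. The uniform form of Theorem~\ref{green}.\ref{gb} now shows that, for
all $\xi\ge0$,
\[
\E\big[e^{-\xi(\tau_{i+1}-\tau_i)/e_N}\,\big|\,\mathscr F_i\big]\to\frac1{1+\xi}
\]
in probability, and hence in $L^1$. Conditioning successively on
$\mathscr F_k,\dots,\mathscr F_0$, we find for all $k\in\N_0$ and $\xi_0,\dots,\xi_k\ge0$
\[
\E\bigg[\prod_{i=0}^ke^{-\xi_i(\tau_{i+1}-\tau_i)/e_N}\bigg]\to\prod_{i=0}^k\frac1{1+\xi_i}.
\]
Thus $(\tau_i/e_N)_{i\in\N}$ converges in distribution to the sequence of points of a
rate~$1$ Poisson process. The same holds for $(\mathcal T_N^{(i)}/e_N)_{i\in\N}$, because
$\mathcal T_N^{(i)}=\tau_i$ on the event $\{J_i>0\}$, whose probability tends to $1$.

Finally, $K_N^\star(e_Nt)=\sum_{i\ge1}\mathbf 1_{\{\tau_i/e_N\le t\}}$. The map that sends
a nondecreasing divergent sequence $(t_i)$ to its counting function is continuous, from
the product topology to the $J_1$ topology, at every sequence with $0<t_1<t_2<\cdots$. The
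points of a Poisson process a.s.\ form such a sequence, so the continuous mapping theorem
completes the proof of Theorem~\ref{main}. \qed

\end{document}
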